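\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A converse to Skoda's theorem for measurable weights]
{A converse to the Skoda $L^2$ division theorem for measurable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if one non-zero square integrable holomorphic function satisfies Skoda's division estimate with respect to a locally integrable weight, then the weight is plurisubharmonic and the domain is pseudoconvex, both up to null sets. For the conclusion on the weight, affine generators and two values of Skoda's exponent are enough. We also treat higher-rank quotients, and prove that two generators detect the plurisubharmonicity of a $C^2$ weight.
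\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\CC^n$ be a domain, $f\in\OO(D)$ and $g\in\OO(D)^{\oplus m}$. To divide $f$ by $g$ is to find $h\in\OO(D)^{\oplus m}$ with $g\cdot h=\sum g_jh_j=f$. Skoda's theorem provides such an $h$ together with a bound. For a weight $\varphi$ and $\varepsilon>0$, put $p=\min\{n,m-1\}$ and
\[
 \psi_{g,\varepsilon}=p(1+\varepsilon)\log|g|^2,\qquad
 J_{\varphi,g,\varepsilon}(f)=\int_D\frac{|f|^2}{|g|^2}e^{-\varphi-\psi_{g,\varepsilon}}dV.
\]
The constant $-\infty$ is not counted as a plurisubharmonic function.

\begin{theorem}[Skoda \cite{Sk}]\label{thm:skoda}
Let $D$ be pseudoconvex, $\varphi$ plurisubharmonic and $g\not\equiv0$, common zeros being allowed. If $J_{\varphi,g,\varepsilon}(f)<\infty$, then some $h\in\OO(D)^{\oplus m}$ satisfies
\begin{equation}\label{eq:skoda}
 g\cdot h=f,\qquad
 \int_D|h|^2e^{-\varphi-\psi_{g,\varepsilon}}dV\le\Big(1+\frac1\varepsilon\Big)J_{\varphi,g,\varepsilon}(f).
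\end{equation}
\end{theorem}

The converse $L^2$ theory of Deng, Ning, Wang, Zhou and their collaborators \cite{DNW,DNWZ} recovers positivity from estimates of this kind. For division it was begun by Li, Meng, Ning and Zhou, who first treated a strengthened form of \eqref{eq:skoda} in \cite{I} and then \eqref{eq:skoda} itself in \cite{II}. Following them, we call $f$ \emph{Skoda divisible} with respect to $\varphi$ if \eqref{eq:skoda} is solvable for all $g$ without common zeros and all $\varepsilon>0$ such that $J_{\varphi,g,\varepsilon}(f)<\infty$. Let $A^2(D,\varphi)$ be the weighted Bergman space.

\begin{theorem}[{\cite[Theorem 1.3]{II}}]\label{thm:lmnz}
If $D$ is bounded, $\varphi\in C^2(D)$ and $A^2(D,\varphi)$ contains a non-zero Skoda divisible function, then $\varphi$ is plurisubharmonic.
\end{theorem}

Theorem \ref{thm:skoda} requires no regularity of $\varphi$, and our aim is a converse of the same generality. We use a local form of a standard condition on Bergman weights \cite{PW}.

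\begin{definition}
A measurable function $\varphi\colon D\to[-\infty,+\infty]$ is \emph{admissible} if for each compact $K\subset D$ there are a compact $L\subset D$ and $C>0$ such that
\[
 \sup_K|h|^2\le C\int_L|h|^2e^{-\varphi}dV\qquad\text{for all }h\in\OO(D).
\]
\end{definition}

Every $\varphi$ with $\varphi^+\in L^1_{\rm loc}(D)$ is admissible, by the sub-mean value inequality for $\log|h|^2$ and Jensen's inequality for $\log(|h|^2e^{-\varphi^+})$. In particular, admissibility is necessary for $\varphi$ to agree almost everywhere with a plurisubharmonic function. To accommodate unbounded domains we enlarge $A^2(D,\varphi)$ to
\[
 \mathcal A(D,\varphi)=A^2\big(D,\varphi+(n+1)\log(1+|z|^2)\big).
\]
Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $D\subset\CC^n$ be any domain and $\varphi$ an admissible weight, for instance $\varphi\in L^1_{\rm loc}(D)$. Fix $0<\varepsilon_0\le\frac1{2n(n+2)}$. Suppose that, for one non-zero $f\in\mathcal A(D,\varphi)$, the problem \eqref{eq:skoda} is solvable for the two exponents $\varepsilon=\varepsilon_0$ and $\varepsilon=1/n$ and all affine tuples
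\[
 g=\big(\sqrt t,\,A(z-a)\big),\qquad t>0,\quad a\in D,\quad A\in\mathrm{GL}(n,\CC).
\]
Then $\varphi$ agrees almost everywhere with a plurisubharmonic function on $D$.
\end{theorem}

The theorem fails for general real-valued measurable weights (Remark \ref{rmk:example}). When all tuples are allowed, the other hypothesis of Theorem \ref{thm:skoda} can be recovered as well.

\begin{theorem}\label{thm:equiv}
For a domain $D\subset\CC^n$ and an admissible weight $\varphi$, the following are equivalent.
\begin{enumerate}[1.]
\item The envelope of holomorphy of $D$ is a pseudoconvex domain $\widehat D\subset\CC^n$, the set $\widehat D\setminus D$ has measure zero, and $\varphi$ agrees almost everywhere with a plurisubharmonic function on $\widehat D$.
\item $\mathcal A(D,\varphi)\ne\{0\}$ and every $f\in\OO(D)$ is Skoda divisible.
\item Some non-zero $f\in\mathcal A(D,\varphi)$ is Skoda divisible.
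\end{enumerate}
In particular, if these conditions hold and $D$ is the interior of $\overline D$, then $D$ is pseudoconvex.
\end{theorem}

As in \cite{II}, a tuple $F\in\OO(D)^{\oplus q}$ is called Skoda divisible if, for every pointwise surjective holomorphic $q\times m$ matrix $G$ with $m>q$ and every $\varepsilon>0$, the equation $GH=F$ has a holomorphic solution with
\[
 \int_D|H|^2e^{-\varphi-\psi}dV\le\Big(1+\frac1\varepsilon\Big)\int_D\langle(GG^\star)^{-1}F,F\rangle e^{-\varphi-\psi}dV
\]
whenever the right side is finite. Here $\psi=\min\{n,m-q\}(1+\varepsilon)\log\det GG^\star$.

\begin{corollary}\label{cor:matrix}
If $\varphi$ is admissible and some non-zero $F\in A^2(D,\varphi)^{\oplus q}$ is Skoda divisible, then the conditions of Theorem \ref{thm:equiv} hold.
\end{corollary}

It is explained in \cite[Remark 3.9]{II} why the proof of Theorem \ref{thm:lmnz} needs $n+1$ generators: shorter affine tuples concentrate along a subspace, not at a point. A polynomial with a critical point avoids this obstruction.

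\begin{theorem}\label{thm:pairs}
Let $D\subset\CC^n$ be a domain, $\varphi\in C^2(D)$ and $0\ne f\in A^2(D,\varphi)$. If \eqref{eq:skoda} is solvable for all $\varepsilon>0$ and all pairs $g=(1,S)$ with $S$ a polynomial, then $\varphi$ is plurisubharmonic.
\end{theorem}

Two is the least possible number, since division by one zero-free function imposes no condition. We do not know whether pairs suffice for all admissible weights.

Earlier converses for non-smooth weights start from stronger estimates. Continuous weights are reached in \cite[Section 5]{II} by an argument that uses the divisibility of \emph{all} tuples $F$ on all pseudoconvex $U\Subset D$. Takakura \cite[Theorem D]{Ta} treats a class of upper semicontinuous weights by means of a sharper division estimate, assumed on every ellipsoid in $D$. For H\"ormander's $\bar\partial$-estimate, the converse is known for continuous weights \cite{Liu1,Zh} and for strongly upper semicontinuous ones \cite{Liu2}. Liu and Zhang \cite{LZ2} regularize weights with $e^{\varphi}\in L^1_{\rm loc}$, and for strongly upper semicontinuous weights they also obtain pseudoconvexity when $D$ is the interior of $\overline D$. H\"ormander's estimate implies the divisibility of every $f$ \cite{LZ1}. Its dual form is linear in $e^\varphi$ and so survives convolution, whereas the estimate for a single $f$ is not linear in this way.

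The affine tuples and the reduction to traces come from \cite{II}, where $\varepsilon\to\infty$. We keep $\varepsilon$ fixed and let $t\to0$. This is possible because these tuples give equality in \eqref{eq:skoda} for $f=1$, $\varphi=0$ on $\CC^n$ and every $\varepsilon$, as observed in \cite{Ta}. Extensions are obtained from divisions in \cite{Al,Ta,II}, and the variation of a minimal integral along a family of weights is in the spirit of Berndtsson--Lempert \cite{BL}. The new point is that a \emph{small} exponent forces the minimizing function to be nearly constant on the scale $\sqrt t$. It can then be compared with the one function $f$ at our disposal.

Section \ref{sec:prelim} introduces the test tuples and a formula for Lelong numbers. Theorem \ref{thm:main} is proved in Section \ref{sec:converse}, Theorem \ref{thm:equiv} and Corollary \ref{cor:matrix} in Section \ref{sec:domain}, and Theorem \ref{thm:pairs} in Section \ref{sec:pairs}.

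\section{Preliminaries}\label{sec:prelim}

\subsection{Test tuples and their kernels}

With the envelope of holomorphy in mind, we work on a connected Riemann domain $z\colon X\to\CC^n$, with Lebesgue measure pulled back by $z$. The definitions above carry over verbatim. For $a\in X$ we write $z-a$ for $z-z(a)$, and $B(a,r)$ for the neighborhood of $a$ mapped biholomorphically onto the ball of radius $r$ about $z(a)$. We consider two cases.
\begin{enumerate}[(I)]
\item $X$ is a domain in $\CC^n$, and $\xi_a$ is the empty tuple.
\item $\iota$ is a proper holomorphic embedding of $X$ into a Euclidean space, and $\xi_a=\big((\iota_j-\iota_j(a))^3\big)_j$.
\end{enumerate}
A \emph{test tuple} is a tuple
\[
 g=\big(\sqrt t,\,A(z-a),\,\xi_a\big),\qquad |g|^2=t+\Psi,\qquad \Psi=|A(z-a)|^2+|\xi_a|^2,
\]
with $t>0$, $a\in X$ and $A\in\mathrm{GL}(n,\CC)$. For such tuples $p=n$.

Fix $A$ and a compact set $K\subset X$, and take $r>0$ so small that $\bigcup_{a\in K}B(a,2r)\Subset X$. Uniformly for $a\in K$ and $0<\rho\le r$,
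\begin{equation}\label{eq:Psi}
 |\xi_a|^2\le C|z-a|^6\ \text{ on }B(a,r),\qquad
 \Psi\ge c\rho^2(1+|z|^2)\ \text{ on }X\setminus B(a,\rho).
\end{equation}
In case (II) the second inequality holds because $|\xi_a|\ge c$ off $B(a,r)$, as $\iota$ is proper and injective.

For $s>0$ put
\[
 P^s_t(x)=\frac{\Gamma(n+s)}{\pi^n\Gamma(s)}\,\frac{t^s}{(t+x)^{n+s}}.
\]
For $s<1$ these are the Poisson kernels of Caffarelli--Silvestre \cite{CS}. Direct computation gives
\begin{gather}
 \int_{\CC^n}P_t^s(|z|^2)dV=1,\qquad \int_{|z|>\rho}P^s_t(|z|^2)dV\le C(t/\rho^2)^s,\label{eq:mass}\\
 P^{s+1}_t(x)=\frac{n+s}{s}\,\frac{t}{t+x}\,P^s_t(x),\qquad t\,\partial_tP^s_t=s(P_t^s-P_t^{s+1}).\label{eq:deriv}
\end{gather}
By \eqref{eq:Psi}, on $B(a,r)$ we have
\begin{equation}\label{eq:compare}
 (1-C|z-a|^4)\,P^s_t(|A(z-a)|^2)\le P^s_t(\Psi)\le P^s_t(|A(z-a)|^2),
\end{equation}
and we shrink $r$ so that $Cr^4\le1/2$. For $f\in\mathcal A(X,\varphi)$, \eqref{eq:Psi} also shows that $J_{\varphi,g,\varepsilon}(f)<\infty$ and
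\begin{equation}\label{eq:tail}
 \int_{X\setminus B(a,\rho)}|f|^2e^{-\varphi}P_t^{s+1}(\Psi)dV\le Ct^{s+1}\rho^{-2(n+s+1)}.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $f\in\mathcal A(X,\varphi)$, $f(a)\ne0$ and $F=f/f(a)$. If \eqref{eq:skoda} is solvable for the test tuple $g$ and $\varepsilon=s/n$, then there is $H\in\OO(X)$ with $H(a)=1$ and
\begin{equation}\label{eq:ext}
 \int_X|H|^2e^{-\varphi}P_t^s(\Psi)dV\le\int_X|F|^2e^{-\varphi}P_t^{s+1}(\Psi)dV.
\end{equation}
\end{lemma}

\begin{proof}
All components of $g$ except the first vanish at $a$. So if $h$ solves \eqref{eq:skoda}, then $H=\sqrt t\,h_1/f(a)$ has $H(a)=1$. Discard the other components of $h$ in \eqref{eq:skoda}, and use \eqref{eq:deriv} together with $p(1+\varepsilon)=n+s$ and $1+1/\varepsilon=(n+s)/s$.
\end{proof}

\subsection{A formula for Lelong numbers}

Let $\Sigma_\tau v(a)$ denote the mean of $v$ on $\partial B(a,\tau)$. For plurisubharmonic $v$, let $\nu(v,x)=\lim_{\tau\to0}\Sigma_\tau v(x)/\log\tau$ be its Lelong number.

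\begin{lemma}\label{lem:lelong}
Let $0<s<1/2$ and let $v$ be plurisubharmonic on $B(x,3r)$. For $a\in B(x,r)$ put
\[
 Tv(a)=\int_0^r\big(\Sigma_\tau v(a)-v(a)\big)\tau^{-1-2s}d\tau\in[0,\infty].
\]
Then $\rho^{2s-2n}\int_{B(x,\rho)}Tv\,dV\to c_{n,s}\,\nu(v,x)$ as $\rho\to0$, where $0<c_{n,s}<\infty$.
\end{lemma}

\begin{proof}
Take $x=0$ and let $d\zeta$ be normalized measure on the unit sphere. The quantity in question is
\[
 \int_0^{r/\rho}\tau^{-1-2s}\int_{|z|<1}\int_{|\zeta|=1}\big(v(\rho z+\rho\tau\zeta)-v(\rho z)\big)\,d\zeta\,dV\,d\tau .
\]
It is unchanged when $v$ is replaced by its unitary average $\gamma(\log|z|)$. The function $\gamma$ is convex and non-decreasing, hence Lipschitz on $(-\infty,\log2r]$, and its slope tends to $\nu(v,0)$ at $-\infty$. After this replacement, the difference in parentheses is bounded by $C|\Lambda|$ and tends to $\nu(v,0)\Lambda$, where $\Lambda=\log|z+\tau\zeta|-\log|z|$. Moreover
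\[
 \int_{|z|<1}|\Lambda|\,dV\le\int_0^\tau\!\int_{|z|<1}\frac{dV\,d\tau'}{|z+\tau'\zeta|}\le C\log(1+\tau),
\]
which is integrable against $\tau^{-1-2s}d\tau$. Dominated convergence gives the limit. The constant is positive because $\int\Lambda\,d\zeta$ is non-negative, and positive for large $\tau$.
\end{proof}

\section{The converse for measurable weights}\label{sec:converse}

Theorem \ref{thm:main} is case (I) of the following statement, with $s=n\varepsilon_0$.

\begin{theorem}\label{thm:X}
Let $X$ be as in {\rm(I)} or {\rm(II)}, let $\varphi$ be admissible on $X$, and let $0<s\le\frac1{2n+4}$. Suppose that $0\ne f\in\mathcal A(X,\varphi)$ and that \eqref{eq:skoda} is solvable for all test tuples and $\varepsilon\in\{s/n,1/n\}$. Then $\varphi$ agrees almost everywhere with a plurisubharmonic function on $X$.
\end{theorem}

These hypotheses are in force until the end of the proof. Put $X'=\{f\ne0\}$, and note that $e^{-\varphi}\in L^1_{\rm loc}(X')$ and $s\le1/6$. The small exponent will produce an upper semicontinuous representative of $\varphi$ on $X'$ with a little regularity. The exponent $1/n$ then shows that it is plurisubharmonic. Finally the small exponent is used again to cross the zeros of $f$.

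\subsection{Regularity from the small exponent}

Take $A=\mathrm{Id}$. For $a\in X'$ and $t>0$ define
\[
 M_a(t)=\inf\Big\{\int_X|h|^2e^{-\varphi}P_t^s(\Psi)dV:\ h\in\OO(X),\ h(a)=1\Big\}.
\]
By Lemma \ref{lem:ext}, with $F=f/f(a)$,
\begin{equation}\label{eq:Mupper}
 M_a(t)\le\int_X|F|^2e^{-\varphi}P^{s+1}_t(\Psi)dV<\infty.
\end{equation}
By admissibility, Montel's theorem and Fatou's lemma, the infimum is attained at some $h_{a,t}$. The same argument shows that $a\mapsto M_a(t)$ is lower semicontinuous.

\begin{proposition}\label{prop:mono}
Let $K\subset X$ be compact, $N\ge1$, $b=2n+6$ and $\delta(a)=\min\{1,|f(a)|\}$. There are constants $c,C_N>0$ such that the following hold for all $a\in K\cap X'$ and $0<t\le1$.
\begin{enumerate}[1.]
\item $M_a(t)\ge ct^s$.
\item If $M_a(t)\le N$, then $|h_{a,t}-1|\le C_Nt^{-s/2}|z-a|$ on $B(a,r)$.
\item The function $\log\min\{M_a(t),N\}-C_N\delta(a)^{-b}t^{1/3}$ is non-increasing in $t$.
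\end{enumerate}
\end{proposition}

\begin{proof}
Write $h=h_{a,t}$ and $\delta=\delta(a)$. On each compact set $P^s_t(\Psi)\ge ct^s$, so admissibility gives
\[
 \sup_{B(a,2r)}|h|^2\le Ct^{-s}M_a(t).
\]
Assertion 1 follows from $h(a)=1$, and assertion 2 from the Cauchy estimates.

Since $|t\,\partial_t\log P_t^s|\le n+s$, the function $\log M_a$ is Lipschitz in $\log t$. Let $t$ be a point of differentiability with $M_a(t)<N$. The function
\[
 \tau\longmapsto\int_X|h|^2e^{-\varphi}P^s_\tau(\Psi)dV-M_a(\tau)
\]
is non-negative and vanishes at $\tau=t$, so its derivative vanishes there. By \eqref{eq:deriv} and \eqref{eq:Mupper},
\begin{equation}\label{eq:key}
\begin{split}
 \frac tsM_a'(t)&=M_a(t)-\int_X|h|^2e^{-\varphi}P_t^{s+1}(\Psi)dV\\
 &\le\int_X\big(|F|^2-|h|^2\big)e^{-\varphi}P_t^{s+1}(\Psi)dV.
\end{split}
\end{equation}

On $B(a,r)$ we have $|F-1|\le C\delta^{-1}|z-a|$. Put $\rho=c_N\delta t^{s/2}$, with $c_N$ so small that $\rho\le r$ and both $|F-1|$ and $|h-1|$ are at most $|z-a|/(2\rho)$ on $B(a,\rho)$. On this ball
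\[
 |F|^2-|h|^2\le\frac{3|z-a|}{\rho}\le\frac{12|z-a|}\rho|h|^2,\qquad
 |z-a|\,P_t^{s+1}(\Psi)\le C\sqrt t\,P_t^s(\Psi),
\]
the last inequality by \eqref{eq:deriv}. Hence $B(a,\rho)$ contributes at most $C\sqrt t\,\rho^{-1}M_a(t)$ to the last integral in \eqref{eq:key}. By \eqref{eq:tail} and assertion 1, its complement contributes at most $C\delta^{-2}t\rho^{-2(n+s+1)}M_a(t)$. Therefore
\[
 t\,(\log M_a)'(t)\le C_N\Big(\delta^{-1}t^{(1-s)/2}+\delta^{-2(n+s+2)}t^{1-s(n+s+1)}\Big)\le 2C_N\delta^{-b}t^{1/3},
\]
because $s\le1/6$ and $s(n+s+1)\le1/2$. On $\{M_a\ge N\}$ the derivative of $\log\min\{M_a,N\}$ vanishes almost everywhere. Integrating and enlarging $C_N$ proves assertion 3.
\end{proof}

\begin{proposition}\label{prop:rep}
The limit $u(a)=-\lim_{t\to0}\log M_a(t)\in[-\infty,\infty)$ exists for every $a\in X'$, and it has the following properties.
\begin{enumerate}[1.]
\item With $\lambda=3bs$, the function $u+\lambda\log|f|$ is bounded above on $K\cap X'$ for each compact $K\subset X$.
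\item If $u(a)>-\infty$, then $M_a(t)\le e^{-u(a)}+O(t^{1/3})$.
\item $u$ is upper semicontinuous on $X'$, and $u=\varphi$ almost everywhere.
\item If $u(a)>-\infty$ and $u\le u(a)+C|z-a|$ near $a$, then
\[
 \int_{B(a,\rho)}\big|e^{-u}-e^{-u(a)}\big|\,dV=O(\rho^{2n+s}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $N$ is arbitrary, Proposition \ref{prop:mono} shows that the limit exists and that on $K\cap X'$
\begin{equation}\label{eq:inf}
 \max\{u(a),-\log N\}=\inf_{0<t\le1}\Big(\max\{-\log M_a(t),-\log N\}+C_N\delta(a)^{-b}t^{1/3}\Big).
\end{equation}
Taking $N=1$ and $t=\delta(a)^{3b}$, and using $M_a(t)\ge ct^s$, we get assertion 1. Taking $N>e^{-u(a)}$ we get assertion 2. The right side of \eqref{eq:inf} is upper semicontinuous in $a$, and letting $N\to\infty$ shows that $u$ is too.

Suppose $u(a)>-\infty$. On $B(a,t^{1/4})$, Proposition \ref{prop:mono} gives $|h_{a,t}-1|=O(t^{1/4-s/2})=O(t^{1/6})$. Together with \eqref{eq:compare} and assertion 2, this yields
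\begin{equation}\label{eq:local}
 \int_{B(a,t^{1/4})}e^{-\varphi}P_t^s(|z-a|^2)dV\le e^{-u(a)}+O(t^{1/6}).
\end{equation}
By \eqref{eq:mass}, the kernel has mass $1-O(t^{s/2})$ on this ball.

Let $a\in X'$ be a Lebesgue point of $e^{-\varphi}$. Our kernels are radially decreasing approximate identities, so \eqref{eq:Mupper}, \eqref{eq:compare} and \eqref{eq:tail} give $e^{-u(a)}\le e^{-\varphi(a)}<\infty$. Then \eqref{eq:local} applies and gives the opposite inequality. This completes assertion 3.

In the situation of assertion 4, the function $\sigma_0=e^{-u}-e^{-u(a)}+C'|z-a|$ is non-negative near $a$ for a suitable $C'$. By \eqref{eq:local},
\[
 \int_{B(a,t^{1/4})}\sigma_0\,P^s_t(|z-a|^2)dV=O(t^{s/2}).
\]
The kernel is at least $ct^{-n}$ on $B(a,\sqrt t)$, and the assertion follows on taking $t=\rho^2$.
\end{proof}

\subsection{Positivity from the exponent $1/n$}

\begin{proposition}\label{prop:psh}
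The function $u$ is plurisubharmonic on $X'$.
\end{proposition}

\begin{proof}
1. An upper semicontinuous function that is subharmonic in every complex linear coordinate system is plurisubharmonic. Suppose then that $u$ is not subharmonic in the coordinates $Az$. There are a ball in these coordinates and a harmonic function $\eta$, continuous up to the boundary, such that $u\le\eta$ on the boundary but not everywhere inside. For small $\kappa>0$, the function $u-\eta+\kappa|Az|^2$ has an interior maximum at a point $a$. Thus $u(a)>-\infty$, and $u$ is touched from above at $a$ by a smooth function with negative Laplacian.

We use $A(z-a)$ as coordinates, still called $z$, and add a constant to $\varphi$ so that $u(0)=0$. Neither change affects \eqref{eq:ext}. By Taylor's formula,
\[
 u\le2\operatorname{Re}\ell-Q_0+O(|z|^3),
\]
where $\ell$ is a holomorphic polynomial with $\ell(0)=0$ and $Q_0$ is a hermitian form of positive trace. Subtracting a small multiple of $|z|^2$ from $Q_0$, we obtain a hermitian form $Q$ with $\tr Q>0$ such that
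\[
 \omega:=(1-C|z|^4)|e^\ell|^2e^{-u}\ge1+Q\ge\tfrac12
\]
on a small ball $B\Subset X'$ about $0$. Here $C$ is the constant of \eqref{eq:compare} for $P^1_t$, in the new coordinates. Put $\sigma=\omega-1-Q$. This function is non-negative and integrable on $B$. By Proposition \ref{prop:rep},
\begin{equation}\label{eq:alpha}
 \int_{|z|<\rho}\sigma\,dV=O(\rho^{2n+\alpha})
\end{equation}
holds for every $0<\alpha\le s$.

2. Let $B'=\frac12B$, $k_t=P^1_t(|z|^2)$, $\tilde k_t=P_t^2(|z|^2)$, and
\[
 E_0(t)=\int_{B'}\sigma k_t\,dV,\qquad E_1(t)=\int_{B'}|z|\,\sigma k_t\,dV.
\]
We claim that for small $t$
\begin{equation}\label{eq:ode}
 tE_0'(t)+(\tr Q)\,t\log\frac1t\le C\Big(t+\frac{E_1(t)^2}t\Big).
\end{equation}
Apply Lemma \ref{lem:ext} with $\varepsilon=1/n$, and write $H=e^\ell(1+q_t)$ on $B$, so that $q_t(0)=0$. By \eqref{eq:compare} and \eqref{eq:tail},
\begin{equation}\label{eq:two}
 \int_B|1+q_t|^2\omega k_t\,dV\le\int_B\theta\omega\tilde k_t\,dV+O(t^2),
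\end{equation}
where $\theta=|Fe^{-\ell}|^2/(1-C|z|^4)$ is smooth and independent of $t$, and $\theta(0)=1$.

Consider the left side. Since $(1+Q)k_t$ is invariant under $z\mapsto e^{i\vartheta}z$, its integral against $q_t$ is zero. Also $k_t\ge ct$ on $B$, and $|q_t|\le C\|q_t\|\,|z|$ on $B'$, where $\|\cdot\|$ is the norm of $L^2(B)$. So the left side is at least
\[
 \int_B(1+Q)k_t\,dV+ct\|q_t\|^2+E_0-C\|q_t\|E_1
 \ge\int_B(1+Q)k_t\,dV+E_0-\frac{C'E_1^2}{t}.
\]
In polar coordinates one finds $\int_B|z|^2k_t\,dV=nt\log(1/t)+O(t)$, whence
\[
 \int_B(1+Q)k_t\,dV=1+(\tr Q)\,t\log(1/t)+O(t).
\]

On the right side of \eqref{eq:two}, linear terms integrate to zero against $\tilde k_t$, and $\int|z|^2\tilde k_t\,dV=O(t)$. Hence $\int_B\theta(1+Q)\tilde k_t\,dV=1+O(t)$. Further, $\tilde k_t\le(n+1)k_t$, and $\tilde k_t=O(t^2)$ off $B'$. Using \eqref{eq:deriv} we get
\[
 \int_B\theta\sigma\tilde k_t\,dV\le\int_{B'}\sigma\tilde k_t\,dV+CE_1+O(t^2)=E_0-tE_0'+CE_1+O(t^2).
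\]
Since $E_1\le t+E_1^2/t$, the claim follows.

3. Split $B'$ into the ball $\{|z|<\sqrt t\}$ and dyadic shells. If \eqref{eq:alpha} holds, then
\[
 E_0(t)\le Ct\sum_j(2^j\sqrt t)^{\alpha-2},\qquad E_1(t)\le Ct\sum_j(2^j\sqrt t)^{\alpha-1},
\]
the sums running over those $j\ge0$ for which $2^j\sqrt t$ is at most the radius of $B$. In particular $E_0(t)\to0$ as $t\to0$.

If $\alpha<1$, then $E_1=O(t^{(1+\alpha)/2})$, so \eqref{eq:ode} gives $tE_0'\le Ct^\alpha$ and hence $E_0=O(t^\alpha)$. As $k_t\ge ct^{-n}$ for $|z|<\sqrt t$, this is \eqref{eq:alpha} with $2\alpha$ in place of $\alpha$. Starting from an irrational $\alpha\in(0,s)$, we reach an exponent $\alpha>1$ after finitely many steps. Then $E_1=O(t)$, and \eqref{eq:ode} becomes
\[
 E_0'(t)\le C-(\tr Q)\log(1/t).
\]
Thus $E_0'<0$ for small $t$, which is impossible because $E_0\ge0$ and $E_0(t)\to0$.
\end{proof}

\subsection{Crossing the zeros of $f$}

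\begin{proof}[Proof of Theorem \ref{thm:X}]
By Propositions \ref{prop:rep} and \ref{prop:psh}, the function $v=u+\lambda\log|f|$ is plurisubharmonic on $X'$ and locally bounded above near $Z=\{f=0\}$. It therefore extends plurisubharmonically to $X$. In particular $u\in L^1_{\rm loc}(X)$, and it remains to prove that $i\partial\bar\partial u\ge0$ on $X$.

Fix $x\in Z$ and a small $r>0$. Let $a\in B(x,r)\cap X'$ satisfy $u(a)>-\infty$. On $B(a,r)$ we use \eqref{eq:compare} and the inequality $e^y\ge1+y$ with
\[
 y=\log|h_{a,t}|^2+u(a)-u+\log(1-C|z-a|^4).
\]
The spherical means of $\log|h_{a,t}|^2$ about $a$ are non-negative, and the integral of $|z-a|^4P^s_t(|z-a|^2)$ over $B(a,r)$ is $O(t^s)$. With \eqref{eq:mass} we obtain
\[
 e^{u(a)}M_a(t)\ge1-Ct^s+\int_{B(a,r)}\big(u(a)-u\big)P_t^s(|z-a|^2)dV,
\]
where $C$ does not depend on $a$. The left side is at most $1+O(t^{1/3})$, with a constant depending on $a$, and $s<1/3$. Subtract $1$, divide by $t^s$ and let $t\to0$. Monotone convergence in polar coordinates, applied to $v$ and $\log|f|$ separately, gives
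\[
 \lambda\,T(\log|f|)(a)\le Tv(a)+C
\]
for almost every $a\in B(x,r)$, with $C$ independent of $a$. By Lemma \ref{lem:lelong},
\begin{equation}\label{eq:lelong}
 \nu(v,x)\ge\lambda\,\nu(\log|f|,x)=\lambda\operatorname{ord}_xf\qquad(x\in Z).
\end{equation}

Let $Z_j$ be the irreducible components of $Z$. Siu's decomposition theorem (\cite{Siu}, \cite[III.8]{De}) gives $\frac i\pi\partial\bar\partial v\ge\sum_j\nu_j[Z_j]$, where $\nu_j=\inf_{Z_j}\nu(v,\cdot)$. By \eqref{eq:lelong} and the Poincar\'e--Lelong formula, $i\partial\bar\partial v\ge\lambda\,i\partial\bar\partial\log|f|$, as required.
\end{proof}

\begin{remark}
If $\varphi$ is locally H\"older continuous, the single exponent $\varepsilon=1/n$ suffices in Theorem \ref{thm:main}. Indeed, with $u=\varphi$, \eqref{eq:alpha} holds automatically for some $\alpha>0$, and a continuous function that is plurisubharmonic off $Z$ is plurisubharmonic.
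\end{remark}

\begin{remark}\label{rmk:example}
Admissibility cannot be omitted from Theorem \ref{thm:main}. In the unit disc $D$, take increasing totally disconnected compact sets $K_j$ whose union has full measure. Let $(\phi_j)$ be a dense sequence in $C(\overline D)$ in which every term recurs infinitely often. By Lavrentiev's theorem there are polynomials $p_j$ with $|p_j-\phi_j|\le1/j$ on $K_j$. Choose decreasing numbers $\eta_j\in(0,1]$ with $\eta_j\sup_D|p_j-\phi_j|^2\le j^{-2}$. Define $e^{-\varphi}=\eta_j$ on $K_{j+1}\setminus K_j$, and $\varphi=0$ elsewhere.

Then $\int_D|p_j-\phi_j|^2e^{-\varphi}dV\le\pi j^{-2}$, so polynomials are dense in $L^2(D,e^{-\varphi})$. Given an affine tuple $g=(\sqrt t,g_2)$, take a polynomial $h_2$ close to $\bar g_2/|g|^2$ in this space, and put $h_1=(1-g_2h_2)/\sqrt t$. The integral in \eqref{eq:skoda} is then arbitrarily close to $J_{\varphi,g,\varepsilon}(1)$. So \eqref{eq:skoda} is solvable for $f=1$ and every $\varepsilon$. Yet $\varphi$ is not almost everywhere equal to a subharmonic function. Otherwise it would be admissible, and $\bar z$ would be a locally uniform limit of polynomials.
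\end{remark}

\section{The converse for the domain and for trivial bundles}\label{sec:domain}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume condition 1. Any $f$ and $g$ extend to $\widehat D$, and the integrals over $D$ and $\widehat D$ agree. So Theorem \ref{thm:skoda} on $\widehat D$ shows that $f$ is Skoda divisible. By the H\"ormander--Bombieri--Skoda theorem \cite[VIII.7]{De}, for a plurisubharmonic $\varphi$ on a pseudoconvex domain and any $\kappa>0$ there is a non-zero holomorphic $f$ with $|f|^2e^{-\varphi}(1+|z|^2)^{-n-\kappa}$ integrable. This gives condition 2, which clearly implies condition 3.

Assume condition 3. The envelope of holomorphy of $D$ is a connected Stein Riemann domain $z\colon X\to\CC^n$ containing $D$ as an open subset, and it embeds properly in a Euclidean space \cite[Sections 5.3, 5.4]{Ho}. The restriction map $\OO(X)\to\OO(D)$ is bijective, hence an isomorphism of Fr\'echet spaces. Consequently $\varphi$, extended by $+\infty$ on $X\setminus D$, is admissible on $X$.

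The function $f$ extends to an element of $\mathcal A(X,\varphi)$. Each test tuple of type (II) restricts to a tuple on $D$ without common zeros, and the corresponding solution of \eqref{eq:skoda} extends to a solution on $X$. By Theorem \ref{thm:X}, the extended weight agrees almost everywhere with a plurisubharmonic function on $X$. Such a function never equals $+\infty$, so $X\setminus D$ has measure zero.

Suppose that $z(x)=z(y)$ with $x\ne y$. For small $r$ the balls $B(x,r)$ and $B(y,r)$ are disjoint and have the same image, and $D$ has full measure in both. Then two distinct points of $D$ have the same image, which is absurd. Hence $z$ is injective, and condition 1 holds with $\widehat D=z(X)$.

Finally, $D$ is dense in the open set $\widehat D$, so $\widehat D$ lies in the interior of $\overline D$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
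Write $F=(f_1,\dots,f_q)$, where we may assume $f_1\ne0$. The preceding proof used only test tuples. So it suffices to solve \eqref{eq:skoda} for $f_1$ when $m\ge2$ and $\inf_D|g|>0$. We use the block matrices $G_R=\operatorname{diag}(g,R\,\mathrm{Id}_{q-1})$ of \cite[Section 4]{II}. Since $\det G_RG_R^\star=R^{2(q-1)}|g|^2$, the first $m$ components $h_R$ of a solution of $G_RH=F$ satisfy $g\cdot h_R=f_1$ and
\[
 \int_D|h_R|^2e^{-\varphi-\psi_{g,\varepsilon}}dV\le\Big(1+\frac1\varepsilon\Big)\Big(J_{\varphi,g,\varepsilon}(f_1)+\frac1{R^2}\int_D|F|^2e^{-\varphi-\psi_{g,\varepsilon}}dV\Big)<\infty.
\]
By admissibility, $h_R$ converges locally uniformly along a sequence $R\to\infty$. By Fatou's lemma the limit solves \eqref{eq:skoda}.
\end{proof}

\section{Division by two generators}\label{sec:pairs}

Assume the hypotheses of Theorem \ref{thm:pairs} and put $w=|f|^2e^{-\varphi}\in L^1(D)$. The passage to the limit in the next lemma follows \cite[Proposition 5.2]{II}.

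\begin{lemma}\label{lem:pair}
Let $S$ be a polynomial and $d\mu=we^{-|S|^2}dV$. Let $0\le\chi\le1$ be smooth with compact support in $\{f\ne0\}$. Let $Y=\sum Y_j\partial/\partial z_j$ be a holomorphic vector field near $\operatorname{supp}\chi$ with $YS=1$. Then
\[
 \int\chi^2\sum_{j,k}\varphi_{j\bar k}Y_j\overline{Y_k}\,d\mu\ge-\big(2+\sup|Y\chi|^2\big)\,\mu\{\chi\ne1\}.
\]
\end{lemma}

\begin{proof}
Take $g=(1,S/\sqrt\varepsilon)$ and $\gamma=|g|^2$. If $g\cdot h=f$, then
\[
 |h|^2=\frac{|f|^2}\gamma+\frac\gamma\varepsilon\Big|\sqrt\varepsilon\,h_2-\frac{\bar Sf}\gamma\Big|^2 .
\]
So \eqref{eq:skoda} gives
\[
 \int_D|\sqrt\varepsilon\,h_2-\bar Sf/\gamma|^2\gamma^{-\varepsilon}e^{-\varphi}dV\le\int_Dw\gamma^{-\varepsilon}dV.
\]
We have $e^{-|S|^2}\le\gamma^{-\varepsilon}\le1$, and $\gamma^{-\varepsilon}\to e^{-|S|^2}$ as $\varepsilon\to\infty$. By Montel's theorem and Fatou's lemma there is $H\in\OO(D)$ such that $U=\bar S-H/f$ satisfies $\int|U|^2d\mu\le I:=\mu(D)$.

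On $\{f\ne0\}$ write $d\mu=e^{-\Phi}dV$, and put $\Xi=e^\Phi\sum_j\partial_j(\chi Y_je^{-\Phi})$. Since $\overline YU=1$, integration by parts gives $\int\chi\,d\mu=-\int U\overline\Xi\,d\mu$. Since $Y$ is holomorphic and $YS=1$, the Bochner identity \cite[Section 4.2]{Ho} reads
\[
 \int|\Xi|^2d\mu=\int\Big(\chi^2+\chi^2\sum\varphi_{j\bar k}Y_j\overline{Y_k}+|Y\chi|^2\Big)d\mu .
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
 \int|\Xi|^2d\mu\ge I^{-1}\Big(\int\chi\,d\mu\Big)^2\ge I-2\mu\{\chi\ne1\}.
\]
The lemma follows, because $\int\chi^2d\mu\le I$ and $d\chi=0$ where $\chi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The hypothesis is invariant under affine changes of coordinates. So it suffices to prove $\sum_j\varphi_{j\bar j}(a)\ge0$ for almost every $a$.

1. Put $d=2n+4$ and $W=z_1^d+\dots+z_n^d$. Away from $0$ we have $dW\ne0$, so $1/|W|$ is locally integrable there. By homogeneity it is integrable on the unit sphere, and also on $\{|z|\ge r\}$ for each $r>0$, as $d>2n$. By Fubini's theorem, almost every $a\in D$ satisfies $f(a)\ne0$ and
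\begin{equation}\label{eq:generic}
 \int_{D\setminus B(a,r)}\frac{w}{|W(z-a)|}\,dV<\infty\qquad\text{for all }r>0.
\end{equation}
Fix such a point and translate it to $0$.

2. For small $\rho>0$ put $R=\log(1/\rho)$ and
\[
 S=R\big(W(z/\rho)-1\big),\qquad Y=\frac1{d\cdot(S+R)}\sum_jz_j\frac\partial{\partial z_j},\qquad\chi=\chi_1(z)\chi_2(S/R).
\]
Here $\chi_1,\chi_2$ are fixed cut-off functions with values in $[0,1]$. The first has compact support in $\{f\ne0\}$ and equals $1$ on some ball $B(0,r)$. The second is supported in $\{|y|<1/2\}\subset\CC$ and equals $1$ on $\{|y|\le1/4\}$.

Euler's identity gives $YS=1$, and $|Y\chi|=O(1/R)$. Where $\chi\ne1$, either $|S|>R/4$, or else $|z|\ge r$ and $|W(z)|\le2\rho^d$. By \eqref{eq:generic},
\[
 \mu\{\chi\ne1\}=O(e^{-R^2/16})+O(\rho^d)=O(\rho^{2n+4}).
\]
After the substitution $z=\rho\zeta$, Lemma \ref{lem:pair} becomes
\begin{equation}\label{eq:scaled}
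 \int_{\CC^n}\sum_{j,k}(\chi_1^2w\varphi_{j\bar k})(\rho\zeta)\,\zeta_j\bar\zeta_k\,\Theta_R(W(\zeta))\,dV\ge-C\rho^2R^4,
\end{equation}
where $\Theta_R(y)=R^2\chi_2(y-1)^2|y|^{-2}e^{-R^2|y-1|^2}$.

3. Integrating first along complex lines through $0$, we find for $0\le l\le4$ that
\[
 \int_{\CC^n}|\zeta|^l\,\Theta_R(W)\,dV=b_l\int_\CC\Theta_R(y)|y|^{\frac{2n+l}d-2}dV(y)\longrightarrow\pi b_l\qquad(R\to\infty).
\]
The constant $b_l$ is a positive multiple of the integral of $|W|^{-(2n+l)/d}$ over the unit sphere, so $0<b_l<\infty$. The functions $\chi_1^2w\varphi_{j\bar k}$ are bounded and continuous, and the fourth moments are bounded. Hence in \eqref{eq:scaled} these functions may be replaced by their values at $0$, with an error $o(1)$.

Finally, $W$ is invariant under permutations of the coordinates and under multiplication of one coordinate by a $d$-th root of unity. So $\int\zeta_j\bar\zeta_k\Theta_R(W)dV\to\delta_{jk}\pi b_2/n$. Letting $\rho\to0$ in \eqref{eq:scaled} gives $w(0)\sum_j\varphi_{j\bar j}(0)\ge0$, and $w(0)>0$.
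\end{proof}

\end{document}
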